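\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LLR}{L_{\mathit{LR}}}
\newcommand{\letrec}[2]{\mathtt{letrec}\ #1\ \mathtt{in}\ #2}
\newcommand{\caseof}[2]{\mathtt{case}\ #1\ \mathtt{of}\ #2}
\newcommand{\ite}[3]{\mathtt{if}\ #1\ \mathtt{then}\ #2\ \mathtt{else}\ #3}
\newcommand{\tseq}{\mathtt{seq}}
\newcommand{\True}{\mathtt{True}}
\newcommand{\False}{\mathtt{False}}
\newcommand{\tick}[1]{\checkmark^{#1}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\val}{\operatorname{val}}
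\newcommand{\tok}{\operatorname{tok}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\is}{\mathit{is}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cand}{\mathrel{\mathcal H}}
\newcommand{\leb}{\preccurlyeq}
\newcommand{\vle}{\trianglelefteq}

\begin{document}

\title[Amortized Simulation in the Call-by-Need Lambda-Calculus]
{Amortized Simulation and Improvement in the Call-by-Need Lambda-Calculus with Letrec}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schmidt-Schau{\ss}, Sabel and Machkasova showed that applicative similarity
coincides with contextual approximation in LR, the call-by-need lambda calculus
with letrec, case, constructors and seq. This paper extends their theorem from
termination to running time. For every nonnegative weighting of the evaluation
steps, contextual improvement coincides with an amortized applicative
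similarity. Functions are tested only on closed arguments that contain no
suspended work and share nothing with the program under test. The earlier
theorem is the case where all weights are zero. The result covers open
expressions, additive slowdowns, the step count of Sestoft's machine, and a
polymorphically typed calculus.

The proof expresses call-by-need cost as the weight of a set of tokens emitted
by a call-by-name evaluation, and uses a variant of Howe's method to convert any
context into applicative tests. Counterexamples show that the tests need
unbounded branching and need letrec in their arguments, and that they do not
control constant-factor slowdowns.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection*{Motivation}
The calculus $\LLR$ of \cite{SSS08} is an untyped model of the core of Haskell.
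Its contextual preorder $\le_{\mathit{LR}}$ compares the termination of two
expressions in all program contexts. The main theorem of Schmidt-Schau{\ss},
Sabel and Machkasova \cite{SSM15} is the equation
\begin{equation}\label{eq:old}
  {\le_{\mathit{LR}}}\ =\ {\leb^o_{\mathit{LR},Q_{\mathit{CE}}}}.
\end{equation}
The relation on the right is an applicative similarity. It evaluates both
expressions and then either inspects a constructor or supplies an argument.
The arguments are built from constructors, $\Omega$ and closed letrec-free
abstractions.

An optimization should also not make any program slower. This requirement is
the \emph{improvement} preorder, developed for call-by-need by Moran and Sands
\cite{MS99} and for $\LLR$ by Schmidt-Schau{\ss} and Sabel \cite{SS15a}. It
again quantifies over all contexts, so one would like an analogue
of~\eqref{eq:old}.

The proof of~\eqref{eq:old} does not provide one. It translates $\LLR$ into a
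letrec-free call-by-name calculus and thereby discards sharing, on which the
cost depends. It is not even clear that closed arguments can suffice. In the
context $\letrec{y=[\cdot]\ (g\ y)}{y}$ the argument of a call depends on the
result of that same call, and the two share their suspended computations.

\subsection*{Our Contribution}
We show that closed arguments do suffice. A cost model $w$ assigns nonnegative
weights to the evaluation steps, and $s\le_w t$ means that replacing $s$ by $t$
never increases the cost of a program, where divergence has infinite cost.
Main Theorem~\ref{thm:main} gives
\[
  {\le_w}\ =\ {\leb^o_w}\qquad\text{for every cost model } w .
\]
The similarity $\leb_w$ uses the same three kinds of experiments as
\cite{SSM15}. In addition it remembers the values obtained so far, so that it
can return to them, and it carries the cost saved so far as a credit. For $w=0$
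we recover~\eqref{eq:old}. Other choices of $w$ give the reduction length of
\cite{SS15a} and, for the language with $\tseq$, the machine-step count of
\cite{MS99}. An initial credit $d$ characterizes the transformations that lose
at most $d$ each time the transformed expression is evaluated. All of this also
holds with impredicative polymorphic types (Theorem~\ref{thm:typed}).

The central step is Theorem~\ref{thm:extract}. If $t$ converges in all tests in
which $s$ does, then every context $C$ in which $s$ converges yields tests whose
total slowdown is at least the slowdown in $C$.

Our tests differ from those of \cite{SSM15} in two respects: they branch, and
the abstractions in their arguments may contain letrec. We prove that both
differences are unavoidable as soon as application, $\mathtt{case}$ or $\tseq$
has positive weight.

\subsection*{Related Work}
For call-by-name languages, simulations for improvement go back to Sands
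\cite{San91}. For call-by-need, \cite{MS99,SS15a} prove context lemmas. These
still quantify over arbitrary recursive environments, which may contain
suspended work and may refer to the expression under test. The closest work on
simulation is \cite{SS15b}, which makes shared work explicit by decorations and
derives sound proof principles for improvements on lists. Hackett and Hutton
give a parametricity theorem for improvement \cite{HH18} and a clairvoyant cost
semantics \cite{HH19}. We know of no earlier applicative similarity that is
sound and complete for call-by-need improvement. The typed form
of~\eqref{eq:old} is proposed as further work in \cite{SSM15}. An inductive
applicative simulation for a polymorphic calculus, without costs, is studied in
\cite{SS14}.

Several of our tools are borrowed. The credit comes from the amortised
bisimulations of Kiehn and Arun-Kumar \cite{KA05}; see also \cite{Hen11}.
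Remembering values is the idea of environmental bisimulations \cite{SKS11}.
There the remembered values may also occur in arguments, which we show to be
unnecessary here. Our tokens are a form of L\'evy's labels \cite{Lev78,BLM05}.
The candidate relation follows Howe \cite{How96}; what we add is a record of the
uses of similarity, and a counting argument based on this record.

\subsection*{Outline}
Sect.~\ref{sec:calculus} defines the cost models and Sect.~\ref{sec:sim} the
similarity. Sect.~\ref{sec:tokens} develops the token calculus, which is used in
Sect.~\ref{sec:extract} to turn contexts into tests. The main theorem and its
typed version are proved in Sect.~\ref{sec:main}. Sect.~\ref{sec:limits}
contains the counterexamples, and Sect.~\ref{sec:conclusion} concludes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Calculus and Its Cost Models}\label{sec:calculus}

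\subsection{Expressions and Evaluation}
To treat all cost models at once, we add \emph{ticks} $\tick{k}$, with real
$k\ge0$, to the syntax of $\LLR$:
\[
\begin{array}{rcl}
 e,s,t&::=& x \mid \lambda x.e \mid e_1\ e_2 \mid c\ e_1\ldots e_{\mathrm{ar}(c)}
   \mid \tseq\ e_1\ e_2 \mid \caseof{e}{\{c\ \vec x\to e_c\}_c}\\
 &\mid& \letrec{x_1=e_1,\ldots,x_n=e_n}{e_0}\mid \tick{k}e .
\end{array}
\]
The constructors are partitioned into finite types, one of which is
$\{\True,\False\}$, and a $\mathtt{case}$ has one alternative for each
constructor of some type. We put $\Omega:=\letrec{x=x}{x}$. A convergent
evaluation never enters a closed divergent subexpression, so any other such
expression, with or without ticks, could serve as $\Omega$.

Evaluation is given by a natural semantics in the style of \cite{Lau93,Ses97}.
A heap $\Gamma$ is a finite set of bindings $y=e$, whose variables are called
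\emph{locations}. A \emph{result} $v$ is an abstraction or an allocated
constructor application $c\langle\vec y\rangle$; results may be used as
expressions during evaluation. Fig.~\ref{fig:need} defines
$\Gamma:e\Downarrow_n\Delta:v$, where $n$ is the cost. The rules are
deterministic up to the choice of fresh names. For closed $e$ let $\cost(e)=n$
if $\emptyset:e\Downarrow_n\Delta:v$, in which case $e$ \emph{converges}.
Otherwise let $\cost(e)=\infty$. Ticks do not influence the course of an
evaluation.

\begin{figure}[ht]
\small
\begin{gather*}
\text{(Val)}\ \ \Gamma:v\Downarrow_0\Gamma:v
\qquad\qquad
\text{(Con)}\ \ \Gamma:c\ \vec e\Downarrow_0(\Gamma,\vec y=\vec e):c\langle\vec y\rangle
\\[1ex]
\text{(Var)}\ \frac{\Gamma:e\Downarrow_n\Delta:v}
 {(\Gamma,y=e):y\Downarrow_n(\Delta,y=v):v}
\qquad
\text{(Tick)}\ \frac{\Gamma:e\Downarrow_n\Delta:v}
 {\Gamma:\tick{k}e\Downarrow_{n+k}\Delta:v}
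\\[1ex]
\text{(Let)}\ \frac{(\Gamma,\vec y=\vec e[\vec y/\vec x]):e_0[\vec y/\vec x]\Downarrow_n\Delta:v}
 {\Gamma:\letrec{\vec x=\vec e}{e_0}\Downarrow_n\Delta:v}
\qquad
\text{(Seq)}\ \frac{\Gamma:e_1\Downarrow_m\Gamma':v'\quad\Gamma':e_2\Downarrow_n\Delta:v}
 {\Gamma:\tseq\ e_1\ e_2\Downarrow_{m+n}\Delta:v}
\\[1ex]
\text{(App)}\ \frac{\Gamma:e_1\Downarrow_m\Gamma':\lambda x.e_0\quad
 (\Gamma',y=e_2):e_0[y/x]\Downarrow_n\Delta:v}
 {\Gamma:e_1\ e_2\Downarrow_{m+n}\Delta:v}
\\[1ex]
\text{(Case)}\ \frac{\Gamma:e_1\Downarrow_m\Gamma':c\langle\vec y\rangle\quad
 \Gamma':e_c[\vec y/\vec x]\Downarrow_n\Delta:v}
 {\Gamma:\caseof{e_1}{\{c\ \vec x\to e_c\}_c}\Downarrow_{m+n}\Delta:v}
\end{gather*}
\caption{Call-by-need evaluation. The locations allocated by (Con), (Let) and
(App) are globally fresh.}\label{fig:need}
\end{figure}

The connection with the normal order reduction of $\LLR$ is known.

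\begin{theorem}[\cite{SS15a,Ses97}]\label{thm:known}
A closed tick-free expression $e$ converges in the above sense iff it converges
under normal order reduction. In this case the total number of instances of
(App), (Case) and (Seq) equals the number $\mathrm{rln}(e)$ of (lbeta)-, (case)-
and (seq)-reductions.
\end{theorem}

In \cite{SS15a} this is stated for Sestoft's machine, after a translation that
names all arguments by letrec; see also \cite[Theorem 5.3]{DS17}. Our rules are
the natural semantics of that machine with the naming built in. The second
argument of $\tseq$ is used only once and needs no name.

\subsection{Improvement}
A \emph{machine expression} is an expression in which the arguments of
applications and of constructors are variables. The hole of a machine context is
not in such an argument position.

\begin{definition}
A \emph{cost model} $w$ consists of a language and of nonnegative real weights
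$w_{@}$, $w_{\mathtt{case}}$, $w_{\tseq}$, $w_{\mathtt{letrec}}$ for the four
operators. The language consists either of all tick-free expressions or of all
tick-free machine expressions. In the second case there is also a nonnegative
weight for the variable occurrences that are not in argument position.

The expression $e^w$ arises from $e$ by putting a tick of the appropriate weight
in front of each of these constructs, and $\cost_w(e):=\cost(e^w)$. We write
$s\le_w t$, and say that $t$ \emph{improves} $s$, if
$\cost_w(C[t])\le\cost_w(C[s])$ for all contexts $C$ of the language that close
$s$ and $t$.
\end{definition}

Note that $(C[s])^w=C^w[s^w]$. The following models are of particular interest.
\begin{itemize}
\item For $w=0$ on all expressions, $\le_w$ is $\le_{\mathit{LR}}$. The
restriction to closing contexts is harmless, since the remaining free variables
can be bound to $\Omega$.
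\item For $w_@=w_{\mathtt{case}}=w_{\tseq}=1$ and $w_{\mathtt{letrec}}=0$, the
cost is $\mathrm{rln}$. The improvement relation of \cite{SS15a} also demands
contextual equivalence, so it is the intersection of $\le_w$ with the converse
of $\le_0$.
\item Every weighted count of the transitions of Sestoft's machine is a cost
model on machine expressions. Indeed, in a convergent run each lookup is paired
with an update, and each unwinding step with the step that pops its frame.
\end{itemize}

We also need to count how often a hole is evaluated. Let $\vec x$ list the free
variables of the two expressions $s,t$ being compared. Add \emph{placeholders}
$\square\langle\vec y\rangle$ to the syntax, together with a rule (Hole) that
evaluates $\square\langle\vec y\rangle$ as $s[\vec y/\vec x]$ at no extra cost.
Derivations for $C[\square\langle\vec x\rangle]$ and for $C[s]$ correspond to
each other and have the same cost. If they exist, $\#(C,s)$ denotes the number
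of instances of (Hole). It is at most $1$ if the hole is not below a $\lambda$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Amortized Similarity}\label{sec:sim}

The definitions are relative to a set $\cA$ of possibly open abstractions. For a
cost model we take $\cA_w:=\{v^w\mid v\text{ is an abstraction of the
language}\}$.

\begin{definition}
\emph{Arguments} are the closed expressions generated by
\[
 r::=\Omega\mid c\ \vec r\mid v[\vec r/\vec z]
 \qquad(v\in\cA,\ \mathit{FV}(v)\subseteq\vec z).
\]
An \emph{experiment} $Q$ is a context of one of the forms
\[
 [\cdot]\ r,\qquad
 \caseof{[\cdot]}{\{c\ \vec x\to x_i;\ \ldots\}},\qquad
 \caseof{[\cdot]}{\{c\ \vec x\to\True;\ \ldots\}},
\]
where the omitted alternatives are $\Omega$. We call the last two a
\emph{projection} and a \emph{check}. A \emph{test} is a context
\[
 T=\letrec{y_0=[\cdot],\ y_1=Q_1[y_{i_1}],\ldots,y_m=Q_m[y_{i_m}]}
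   {\tseq\ y_0\ (\cdots(\tseq\ y_m\ \True))}
\]
with $m\ge0$ and $i_j<j$. A \emph{closing substitution} maps the free variables
of the expressions at hand to arguments.
\end{definition}

For a cost model on all expressions, the arguments are simply the finite trees
of constructors whose leaves may also be $\Omega$ or closed abstractions,
equipped with the ticks of $w$. No argument mentions any $y_j$.

A \emph{state} $S=(\Gamma;v_0,\ldots,v_m)$ is a heap with a list of results. If
$\Gamma:Q[v_i]\Downarrow_n\Delta:v$, we write
$S\xrightarrow{i,Q}_n(\Delta;v_0,\ldots,v_m,v)$.

\begin{definition}[Amortized similarity]
Let $\eta$ be a set of triples $(S,d,S')$, where $S,S'$ are states with lists of
equal length and $d\ge0$. Then $F(\eta)$ consists of those triples for which
\[
 S\xrightarrow{i,Q}_n S_1\quad\text{implies}\quad
 S'\xrightarrow{i,Q}_{n'}S_1',\quad n'\le d+n,\quad (S_1,d+n-n',S_1')\in\eta
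\]
for some $n'$ and $S_1'$. Let $\nu F$ be the greatest fixpoint of the monotone
operator $F$. For closed $s,t$ we write $s\leb^d t$ if
$\emptyset:s\Downarrow_n\Gamma:v$ implies
$\emptyset:t\Downarrow_{n'}\Gamma':v'$ with $n'\le d+n$ and
$((\Gamma;v),d+n-n',(\Gamma';v'))\in\nu F$.

For a cost model $w$, we write $s\leb^{d,o}_w t$ if $s^w\sigma\leb^d t^w\sigma$
for all closing substitutions $\sigma$, relative to $\cA_w$. The credit $d$ is
omitted when it is $0$.
\end{definition}

\begin{lemma}\label{lem:tests}
For closed $s,t$ we have $s\leb^d t$ iff $\cost(T[t])\le\cost(T[s])+d$ for all
tests $T$.
\end{lemma}
\begin{proof}
The evaluation of $T[e]$ evaluates $e$ and then performs the transitions
$(i_j,Q_j)$ in order, because $y_{i_j}$ is already bound to a result when $y_j$
is demanded. Its cost is the sum of the costs of these steps.

Suppose $s\leb^d t$ and $T[s]$ converges. By induction on $m$, $T[t]$ converges,
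and the two final states with the credit $d+\cost(T[s])-\cost(T[t])$ form a
triple in $\nu F$. In particular this credit is nonnegative.

Conversely, assume the inequality for all tests, and let $\eta$ consist of the
triples just described, for all $T$ such that $T[s]$ converges. Extending $T$ by
one experiment shows $\eta\subseteq F(\eta)$. The test with $m=0$ then gives
$s\leb^d t$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Call-by-Name Calculus with Tokens}\label{sec:tokens}

In the calculus of this section a suspended computation is evaluated anew
whenever it is needed. All of these evaluations emit the same tokens, so that
sharing is accounted for by taking unions of sets.

\subsection{Thunks and Tokens}
Fix an infinite set of \emph{roots}. An \emph{address} is a root followed by a
finite sequence of natural numbers. A \emph{token} is a pair $(a,k)$ of an
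address and a real $k\ge0$. The \emph{weight} of a finite set $X$ of tokens is
$\|X\|=\sum_{(a,k)\in X}k$.

\begin{definition}
\emph{Terms} and \emph{thunks} are defined by mutual induction. A term is an
expression in which thunks may occur as constants. A thunk has one of the forms
\begin{itemize}
\item $[e]_a$, where $e$ is a closed term that is not itself a thunk;
\item $[E]^i_a$, where $E=\{x_1=e_1,\ldots,x_n=e_n\}$ is a closed recursive
environment of terms and $1\le i\le n$.
\end{itemize}
For a thunk $\theta$ we put $[\theta]_a:=\theta$. A \emph{value} $V$ is a closed
term $\lambda x.e$ or $c\ \vec\theta$.
\end{definition}

The judgement $\theta\Downarrow V,X$ is defined inductively. The axioms are
\[
 [\lambda x.e]_a\Downarrow\lambda x.e,\ \emptyset
 \qquad\text{and}\qquad
 [c\ e_1\ldots e_n]_a\Downarrow c\ [e_1]_{a1}\ldots[e_n]_{an},\ \emptyset .
\]
The remaining rules are in Fig.~\ref{fig:name}. In each of them the value is
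that of the continuation, and $X$ is the union of the token sets of the premises
and of the emitted token, if any.

\begin{figure}[ht]
\[
\begin{array}{l|l|l|l}
\text{thunk}&\text{first premise}&\text{continuation}&\text{emits}\\\hline
{}[\tick{k}e]_a&&[e]_{a0}&(a,k)\\
{}[\letrec{E}{e_0}]_a&&[e_0\gamma]_{a0}&\\
{}[E]^i_a&&[e_i\gamma]_{ai}&\\
{}[e_1\ e_2]_a&[e_1]_{a1}\Downarrow\lambda x.e_0&[\,e_0[[e_2]_{a2}/x]\,]_{a0}&\\
{}[\tseq\ e_1\ e_2]_a&[e_1]_{a1}\Downarrow V&[e_2]_{a0}&\\
{}[\caseof{e_1}{\{c\ \vec x\to e_c\}_c}]_a&[e_1]_{a1}\Downarrow c\ \vec\theta
   &[\,e_c[\vec\theta/\vec x]\,]_{a0}&
\end{array}
\]
\caption{Evaluation of thunks, where $\gamma=\{x_j\mapsto[E]^j_a\}_j$.}
\label{fig:name}
\end{figure}

The rules are deterministic. If $\theta\Downarrow V,X$, we say that $\theta$
converges and write $\val(\theta)=V$ and $\tok(\theta)=X$. One thunk
\emph{behaves as} another if both diverge or both have the same value and the
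same tokens. Note that $[V]_a\Downarrow V,\emptyset$ for every value $V$.

\begin{lemma}[Renaming]\label{lem:rename}
Let $A$ be a set of addresses closed under extension, and let $\phi$ map $A$ to
addresses such that $\phi(ai)=\phi(a)i$. Suppose that all addresses in $\theta$
lie in $A$. Then $\theta$ converges iff $\phi(\theta)$ does. In this case all
addresses in $\val(\theta)$ and $\tok(\theta)$ lie in $A$, and
$\val(\phi(\theta))=\phi(\val(\theta))$ and
$\tok(\phi(\theta))=\phi(\tok(\theta))$.
\end{lemma}
\begin{proof}
Both directions follow by induction on the derivation, since the rules extend
addresses but never inspect them.
\end{proof}

\subsection{Equality of Cost and Token Weight}

\begin{proposition}\label{prop:adequacy}
Let $e$ be a closed expression and $\rho$ a root. Then $e$ converges iff
$[e]_\rho$ converges, and in this case $\cost(e)=\|\tok([e]_\rho)\|$.
\end{proposition}
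\begin{proof}
Suppose $[e]_\rho$ converges. Map each thunk to an infinite tree by erasing
ticks and addresses and unfolding all letrecs. The first three rules of
Fig.~\ref{fig:name} do not change the tree, and the other three are the
call-by-name reductions on trees. Hence the tree of $e$ converges. By
\cite[Sect.~5.3]{SSM15}, an expression converges in $\LLR$ iff its tree does. So
$e$ converges by Theorem~\ref{thm:known}.

Now take a derivation for $e$. We assign addresses to its judgements and
bindings, starting with $\rho$ for the conclusion. A judgement at $a$ gives
addresses $a0,a1,\ldots$ to its premises and to the bindings it allocates, in
the same way as the corresponding rule for thunks. The exception is (Var). At
the first lookup of a binding, the premise receives the address of the binding.
At later lookups the premise is an instance of (Val) and receives no address.
By induction on the length of addresses, no two judgements receive the same one.
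So the instances of (Tick) determine pairwise distinct tokens, of total weight
$\cost(e)$.

Define a map $\mu$ from locations to thunks in the order of allocation. If
(Con) or (App) allocates $y=e'$ at $b$, put $\mu(y)=[e'\mu]_b$. If (Let) at $a$
allocates the environment $E$, put $\mu(y_i)=[E\mu]^i_a$. In all cases, if
$y=e'$ is allocated at $b$, then $\mu(y)$ behaves as $[e'\mu]_b$.

Consider a judgement at $a$ that evaluates $e'$ to $v$. Let $Y$ be the set of
tokens of the ticks in its subderivation, and $Y_0$ the set of tokens of the
ticks encountered before it starts. We claim that
\[
 \val([e'\mu]_a)=v\mu
 \qquad\text{and}\qquad
 Y\subseteq\tok([e'\mu]_a)\subseteq Y_0\cup Y,
\]
where $c\langle\vec y\rangle\mu$ means $c\ \mu(\vec y)$. Use induction on the
order in which judgements are completed. For the first lookup of $y$, apply the
hypothesis to the premise. For a later lookup, $Y$ is empty and the first lookup
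is already complete, so that $\val(\mu(y))=v\mu$ and
$\tok(\mu(y))\subseteq Y_0$. Every other rule matches the corresponding rule for
thunks premise by premise. This proves the claim. At the conclusion of the
derivation $Y_0$ is empty, so $\tok([e]_\rho)=Y$.
\end{proof}

Because $[\theta]_a=\theta$, the second part of this proof also applies if (App)
and (Con) do not allocate arguments that are already locations, as in Sestoft's
machine. These indirections therefore have no effect on the cost.

\subsection{Freezing Thunks into Arguments}
Fix a root $o$. Addresses and tokens with root $o$ are \emph{local}, and
$\loc(X)$ is the set of local tokens in $X$. A thunk in which $o$ does not occur
is \emph{foreign}. Its evaluation yields only foreign thunks and nonlocal
tokens.

Let $B$ be a set of tokens. We define closed expressions $f_n(\theta)$ by
$f_0(\theta)=\Omega$ and
\[
 f_{n+1}(\theta)=
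 \begin{cases}
  f_n(\val(\theta))&\text{if $\theta$ converges and $\tok(\theta)\subseteq B$,}\\
  \Omega&\text{otherwise.}
 \end{cases}
\]
Here $f_n$ is applied to a term by applying it to each outermost thunk. Thus
freezing performs the work contained in a thunk in advance, provided that $B$
permits this work.

\begin{lemma}[Freezing]\label{lem:freeze}
Let $e$ be a closed term all of whose thunks are foreign.
\begin{enumerate}
\item If $[e]_o\Downarrow V,X$ and $X\setminus\loc(X)\subseteq B$, then $f_n(e)$
converges for all sufficiently large $n$.
\item If $f_n(e)$ converges, then $[e]_o\Downarrow V,X$ for some $V$ and $X$ with
$X\setminus\loc(X)\subseteq B$ and $\|\loc(X)\|=\cost(f_n(e))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\approx_n$ be the least relation on terms that relates each variable to
itself, relates each foreign $\theta$ to $f_m(\theta)$ for all $m\ge n$, and is
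compatible with all operators and with the formation of thunks at local
addresses. It shrinks as $n$ grows, it is preserved by substituting related
thunks, and $[e]_o\approx_n[f_n(e)]_o$. If $\theta\approx_n\theta'$ are thunks,
then one of two cases holds.
\begin{itemize}
\item[(a)] Both have the same local address and the same outermost form, with
related components. They are then subject to the same rule, and a token emitted
by this rule is local and the same on both sides.
\item[(b)] $\theta$ is foreign and $\theta'=[f_m(\theta)]_a$ with $m\ge n$. Then
$\theta'$ converges iff $m\ge1$, $\theta$ converges and
$\tok(\theta)\subseteq B$. In that event $\tok(\theta')=\emptyset$ and
$\val(\theta)\approx_{m-1}\val(\theta')$.
\end{itemize}

For (1) we show by induction on $p$: if $\theta$ has a derivation of size $p$
whose nonlocal tokens lie in $B$, and $\theta\approx_{n+p}\theta'$, then
$\theta'$ converges and $\val(\theta)\approx_n\val(\theta')$. Case (b) is
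immediate. In case (a), suppose there are two premises, of sizes $p_1$ and
$p_2$. The hypothesis for the first gives values related by $\approx_{n+p_2}$.
So the continuations are related by $\approx_{n+p_2}$, and the hypothesis
applies again. Rules with fewer premises are treated in the same way.

For (2) we show by induction on the derivation for $\theta'$: if
$\theta\approx_0\theta'$ and $\theta'$ converges, then $\theta$ converges,
$\val(\theta)\approx_0\val(\theta')$, $\loc(\tok(\theta))=\tok(\theta')$, and
the nonlocal tokens of $\theta$ lie in $B$. Again (b) is immediate, and in (a)
the hypothesis is applied to the premises in turn.

Both parts now follow from Proposition~\ref{prop:adequacy}.
\end{proof}

\begin{corollary}\label{cor:bind}
Let $E=\{z_1=u_1,\ldots,z_p=u_p\}$, where each $u_i$ is $\Omega$, an abstraction
or a constructor applied to variables, and
$\mathit{FV}(u_i)\subseteq\{z_1,\ldots,z_{i-1}\}$. Put
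$r_i=u_i[r_1/z_1,\ldots,r_{i-1}/z_{i-1}]$. If $\mathit{FV}(e)\subseteq\vec z$,
then $\cost(\letrec{E}{e})=\cost(e[\vec r/\vec z])$.
\end{corollary}
\begin{proof}
Let $\rho\ne o$ and $\gamma=\{z_i\mapsto[E]^i_\rho\}_i$. The thunk
$[\letrec{E}{e}]_\rho$ behaves as $[e\gamma]_{\rho0}$, which is the image of
$[e\gamma]_o$ under the renaming $o\mapsto\rho0$. By induction on $i$ we have
$f_n([E]^i_\rho)=r_i$ for $n\ge i$, whatever $B$ is. Hence
$f_n(e\gamma)=e[\vec r/\vec z]$ for $n\ge p$. If the left side of the equation
is finite, then so is the right side, by Lemma~\ref{lem:freeze}(1) with $B$ the
set of all tokens. If the right side is finite, then Lemma~\ref{lem:freeze}(2)
with $B=\emptyset$ gives equality, since the renaming is injective on local
tokens.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From Contexts to Tests}\label{sec:extract}

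Throughout this section we fix expressions $s,t$ with free variables $\vec x$,
and a closing context $C$ such that $C[s]$ converges. All three may contain
ticks. Let $\cA$ contain every abstraction that occurs in $s$ or in $C[t]$. We
assume only the following qualitative property:
\begin{equation}\label{eq:qual}
 \text{for all tests $T$ and closing substitutions $\sigma$, if $T[s\sigma]$
 converges, then so does $T[t\sigma]$.}
\end{equation}

\noindent\textbf{Plan of the section.} We follow the call-by-need evaluation of
$C[s]$ and match it with the evaluation of the thunk $[C[t]]_\rho$. Whenever the
matching passes from an experiment on $s$ to the same experiment on $t$, this is
recorded in a ledger. The arguments of these experiments are thunks, and they may
share tokens with anything else. Freezing turns the ledger into genuine tests,
and comparing two sets of tokens finishes the proof.

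We reserve two distinct roots $\rho$ and $o$. A thunk is \emph{admissible} if it
is foreign and every abstraction in it arises from an abstraction of $s$ or
$C[t]$ by substituting thunks for some free variables. Evaluation preserves
admissibility, so $f_n(\theta)$ is an argument for every admissible $\theta$.
Outside the proof of Lemma~\ref{lem:ledger}, all thunks in this section are
understood to be admissible; each construction below preserves this property.

\subsection{Ledgers}
A \emph{thunk experiment} is a projection, a check, or a context
$[\cdot]\ \theta$.

\begin{definition}
An \emph{entry} $h$ consists of a root $\ell_h\notin\{\rho,o\}$, a nonlocal
address $a_h$, and further data of one of two kinds. It determines thunks $L_h$
and $R_h$.
\begin{itemize}
\item An \emph{initial} entry has a substitution $\sigma$ of thunks for
$\vec x$, and
\[ L_h=[s\sigma]_{\ell_h},\qquad R_h=[t\sigma]_{a_h}. \]
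\item Any other entry has a \emph{parent} entry $g$ and a thunk experiment $Q$,
and
\[ L_h=[Q[\val(L_g)]]_{\ell_h},\qquad R_h=[Q[\val(R_g)]]_{a_h}, \]
provided that these values exist.
\end{itemize}
A \emph{ledger} $\cL$ is a finite sequence of entries with pairwise distinct
roots $\ell_h$, in which every entry is preceded by its parent, if it has one,
and every $L_h$ converges.
\end{definition}

The addresses $a_h$ need not be distinct, and the roots $\ell_h$ may occur in
them and in the thunks of any entry.

\begin{lemma}\label{lem:ledger}
One can assign to every ledger $\cL$ finite sets $D^s_\cL$ and $D^t_\cL$ of
tokens such that the following holds, where $X=\bigcup_{h\in\cL}\tok(L_h)$.
\begin{enumerate}
\item For $h\in\cL$ the thunk $R_h$ converges, and
$\tok(R_h)\subseteq X\cup D^t_\cL$.
\item If $h\in\cL$ and $\val(L_h)$ has top constructor $c$, then so has
$\val(R_h)$.
\item $D^s_\cL\subseteq X$, and no token of $D^s_\cL$ has root $\rho$.
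\item If $\cL$ is a prefix of $\cL'$, then $D^t_\cL\subseteq D^t_{\cL'}$.
\item If $\cL$ has $q$ initial entries, then there are tests $T_i$ and closing
substitutions $\sigma_i$ such that all $T_i[s\sigma_i]$ and $T_i[t\sigma_i]$
converge and
\[
 \|D^t_\cL\|-\|D^s_\cL\|\ \le\
 \sum_{i=1}^q\bigl(\cost(T_i[t\sigma_i])-\cost(T_i[s\sigma_i])\bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For the empty ledger take empty sets. Let $\cL=h_1,\ldots,h_m$. For
$e\in\{s,t\}$ form the term
\[
 M_e=\letrec{y_1=u_1,\ldots,y_m=u_m}{\tseq\ y_1\ (\cdots(\tseq\ y_m\ \True))},
\]
where $u_j=e\sigma$ if $h_j$ is initial with substitution $\sigma$, and
$u_j=Q[y_i]$ if $h_j$ has parent $h_i$ and experiment $Q$. In these two cases
put, respectively,
\[
 \Theta^e_j=[e\sigma]_{oj}\qquad\text{and}\qquad
 \Theta^e_j=[Q[\val(\Theta^e_i)]]_{oj}.
\]
In the evaluation of $[M_e]_o$, the thunk substituted for $y_j$ has the value of
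$\Theta^e_j$, and its tokens are those of $\Theta^e_j$ and of the thunks of the
ancestors of $h_j$. This follows by induction on $j$. Thus $[M_e]_o$ converges
iff all $\Theta^e_j$ are defined and converge, and its token set is then
$X^e=\bigcup_j\tok(\Theta^e_j)$.

Define renamings by $\phi_L(oju)=\ell_{h_j}u$ and $\phi_R(oju)=a_{h_j}u$ for
sequences $u$, letting both fix the nonlocal addresses. By
Lemma~\ref{lem:rename} and induction on $j$,
\[
 \phi_L(\Theta^s_j)=L_{h_j}\qquad\text{and}\qquad\phi_R(\Theta^t_j)=R_{h_j},
\]
where in each equation one side is defined iff the other is. Hence $[M_s]_o$
converges and $\phi_L(X^s)=X$.

Now freeze with $B=X^s\setminus\loc(X^s)$, and note that $B\subseteq X$. By
Lemma~\ref{lem:freeze}(1) there is an $n$ such that $f_n(M_s)$ converges. The
bindings of $f_n(M_e)$ fall into $q$ groups, one for each initial entry, and no
group refers to another. The $i$-th group is the environment of
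$T_i[e\sigma_i]$ for a test $T_i$ and a closing substitution $\sigma_i$ that do
not depend on $e$. The groups are evaluated in disjoint parts of the heap, so
\[
 \cost(f_n(M_e))=\sum_{i=1}^q\cost(T_i[e\sigma_i]).
\]
By~\eqref{eq:qual}, $f_n(M_t)$ converges. By Lemma~\ref{lem:freeze}(2),
$[M_t]_o$ converges, $X^t\setminus\loc(X^t)\subseteq B$, and
$\|\loc(X^e)\|=\cost(f_n(M_e))$ for both choices of $e$. Put
\[
 D^s_\cL=\phi_L(\loc(X^s)),\qquad D^t_\cL=\phi_R(\loc(X^t)).
\]

Then $\tok(R_h)\subseteq\phi_R(X^t)\subseteq B\cup D^t_\cL$, which gives (1).
Item (3) is immediate. Item (4) holds because appending entries does not change
the earlier $\Theta^t_j$. The roots $\ell_h$ are distinct, so $\phi_L$ is
injective on local tokens and $\|D^s_\cL\|=\|\loc(X^s)\|$. Together with
$\|D^t_\cL\|\le\|\loc(X^t)\|$ this gives (5). For (2), append an entry with
parent $h$, a new root and the check for $c$. The result is a ledger, and (1)
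applies to the new entry.
\end{proof}

\subsection{The Candidate Relation}

\begin{definition}
A \emph{world} $W=(\cL,\Pi,N)$ consists of a ledger $\cL$, a finite set $\Pi$ of
\emph{announced} entries, and a finite set $N$ of tokens. We require that $\Pi$
contains the entries of $\cL$, that its entries have pairwise distinct roots and
have their parents in $\cL$, and that
\[
 \tok(L_h)\subseteq P_W:=N\cup D^t_\cL\qquad\text{for all }h\in\cL .
\]
A thunk is \emph{paid} if it converges and all its tokens lie in $P_W$. An
\emph{extension} of $W$ is a world obtained by appending entries to $\cL$ and
enlarging $\Pi$ and $N$.

The relation $\sqsubseteq$ is the least preorder on thunks that contains the
following \emph{links} $(\theta,\theta')$:
\begin{itemize}
\item[(i)] $(L_h,R_h)$ for $h\in\Pi$;
\item[(ii)] all pairs such that, if $\theta$ converges, then $\theta'$ converges,
$\val(\theta')=\val(\theta)$ and $\tok(\theta')\subseteq\tok(\theta)\cup P_W$.
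\end{itemize}
The relation $\vle$ is the least preorder on values that contains
$(\val(L_h),\val(R_h))$ for all $h\in\cL$.
\end{definition}

By Lemma~\ref{lem:ledger}(1), both $L_h$ and $R_h$ are paid for $h\in\cL$. By
Lemma~\ref{lem:ledger}(4), the set $P_W$ and the relations $\sqsubseteq$ and
$\vle$ can only grow under extension. We use this without further mention.

\begin{lemma}\label{lem:links}
The following holds in every world.
\begin{enumerate}
\item Let $\theta\sqsubseteq\theta'$ with $\theta$ paid. Then there is an
extension with the same $\Pi$ and $N$ in which $\theta'$ is paid and
$\val(\theta)\vle\val(\theta')$.
\item If $\theta,\theta'$ are paid and $\val(\theta)\vle\val(\theta')$, then
$\theta\sqsubseteq\theta'$.
\item Let $V\vle V'$, let $Q$ be a thunk experiment and let $a$ be a nonlocal
address. After announcing finitely many non-initial entries, we have
$[Q[V]]_b\sqsubseteq[Q[V']]_a$ for some $b$.
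\item Let $c\ \vec\theta\vle V'$. Then $V'$ has the form $c\ \vec\theta'$, and
after announcing finitely many non-initial entries we have
$\theta_i\sqsubseteq\theta_i'$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) It suffices to consider one link, and a link of kind (ii) needs no
extension. For a link $(L_h,R_h)$, append $h$ to $\cL$ unless it is there
already. Since $L_h$ is paid, the result is a world, and it has the required
properties.

(2) Any two paid thunks with the same value are joined by a link of kind (ii).
Use such links to connect the links $(L_h,R_h)$ of the entries that witness
$\vle$.

(3) Let $V=V_0,\ldots,V_p=V'$, where $V_{j-1}=\val(L_{g_j})$ and
$V_j=\val(R_{g_j})$ with $g_j\in\cL$. Choose distinct new roots
$b_0,\ldots,b_{p-1}$ and put $b_p=a$. For $1\le j\le p$ announce the entry with
parent $g_j$, experiment $Q$, root $b_{j-1}$ and address $b_j$. It links
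$[Q[V_{j-1}]]_{b_{j-1}}$ to $[Q[V_j]]_{b_j}$. Take $b=b_0$.

(4) The form of $V'$ follows from Lemma~\ref{lem:ledger}(2). Apply (3) to each
projection $Q$ for $c$. If $Q$ is the $i$-th projection, then
$[Q[c\ \vec\theta]]_b$ behaves as $\theta_i$ and $[Q[c\ \vec\theta']]_a$ behaves
as $\theta'_i$.
\end{proof}

\begin{definition}
Let $W$ be a world and $\mu$ a finite map from locations to thunks. Let $e$ be an
expression, possibly with placeholders, whose free variables are in the domain
of $\mu$. An \emph{image} of $e$ is a closed term obtained in two steps. First,
each free occurrence of a location $y$ is replaced by some thunk $\theta$ with
$\mu(y)\sqsubseteq\theta$; different occurrences may receive different thunks.
Second, each $\square\langle\vec u\rangle$ is replaced by $t[\vec u/\vec x]$, and
each $c\langle\vec u\rangle$ by $c\ \vec u$.

We write $e\cand\theta$ if $[e']_a\sqsubseteq\theta$ for some image $e'$ of $e$
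and some address $a$. The pair $(W,\mu)$ \emph{represents} a heap if
$e\cand\mu(y)$ for each of its bindings $y=e$.
\end{definition}

Images commute with the instantiation of bound variables. For example, if
$\lambda x.e'$ is an image of $\lambda x.e$ and $\mu(y)\sqsubseteq\theta$, then
$e'[\theta/x]$ is an image of $e[y/x]$.

\begin{proposition}\label{prop:key}
Let $\Gamma:e\Downarrow_n\Delta:v$ be the conclusion of a subderivation, with
$q$ instances of (Hole), of the derivation for
$C[\square\langle\vec x\rangle]$. Suppose that $(W,\mu)$ represents $\Gamma$,
that $\mu$ is defined on exactly the locations allocated before this
subderivation, and that $e\cand\theta$. Then $W$ can be extended, and $\mu$ can
be extended to the newly allocated locations, such that:
\begin{enumerate}
\item $\Delta$ is represented;
\item $\theta$ is paid, and $v'\vle\val(\theta)$ for some image $v'$ of $v$;
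\item $\|N\|$ has grown by at most $n$, and at most $q$ initial entries have been
added to $\Pi$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on the derivation. By Lemma~\ref{lem:links}(1) it suffices to
treat $\theta=[e']_a$, where $e'$ is an image of $e$. Primes denote the
corresponding parts of $e'$. Apart from uses of the hypothesis, only the case
(Tick) enlarges $N$ and only the case (Hole) announces an initial entry, so (3)
will be clear.

\emph{(Val).} Here $e'$ is a value and $\theta\Downarrow e',\emptyset$.

\emph{(Con).} Put $\mu(y_i)=[e_i']_{ai}$. Then $e_i\cand\mu(y_i)$, and $\theta$
evaluates without tokens to $c\ \mu(\vec y)$, which is an image of the result.

\emph{(Tick).} Let $e=\tick{k}e_0$. Add $(a,k)$ to $N$ and apply the hypothesis
to $e_0\cand[e_0']_{a0}$.

\emph{(Let).} Let $e'=\letrec{E'}{e_0'}$. Put $\mu(y_i)=[E']^i_a$ and
$\gamma=\{x_i\mapsto\mu(y_i)\}_i$. Then $e_i'\gamma$ is an image of
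$e_i[\vec y/\vec x]$. For $i\ge1$ the thunk $\mu(y_i)$ behaves as
$[e_i'\gamma]_{ai}$, so the enlarged heap is represented. Apply the hypothesis
with the thunk $[e_0'\gamma]_{a0}$, which behaves as $\theta$.

\emph{(Var).} Let $e=y$, with binding $y=e_0$. Then $\mu(y)\sqsubseteq\theta$ and
$e_0\cand\mu(y)$. After applying the hypothesis, $\mu(y)$ is paid and
$v'\vle\val(\mu(y))$. Lemma~\ref{lem:links}(2) gives $[v']_a\sqsubseteq\mu(y)$.
Thus $v\cand\mu(y)$, as required for the updated binding. Finally apply
Lemma~\ref{lem:links}(1) to $\mu(y)\sqsubseteq\theta$.

\emph{(Seq).} Apply the hypothesis to $e_1\cand[e_1']_{a1}$ and then to
$e_2\cand[e_2']_{a0}$. Both premises of the rule for $\theta$ are now paid.

\emph{(Case).} The hypothesis for the first premise makes $[e_1']_{a1}$ paid,
with a value $V'$ such that $c\ \vec\theta\vle V'$ and
$\mu(y_i)\sqsubseteq\theta_i$. By Lemma~\ref{lem:links}(4) we obtain
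$V'=c\ \vec\theta'$ with $\mu(y_i)\sqsubseteq\theta_i'$. So
$e_c'[\vec\theta'/\vec x]$ is an image of $e_c[\vec y/\vec x]$. Apply the
hypothesis to the second premise and $[e_c'[\vec\theta'/\vec x]]_{a0}$, which is
the continuation of $\theta$.

\emph{(App).} The hypothesis for the first premise makes $[e_1']_{a1}$ paid, with
a value $V'$ such that $\lambda x.e_0'\vle V'$ for an image $\lambda x.e_0'$ of
$\lambda x.e_0$. Put $\mu(y)=\theta_2:=[e_2']_{a2}$, so that $e_2\cand\mu(y)$.
Lemma~\ref{lem:links}(3) with $Q=[\cdot]\ \theta_2$ gives the middle step of
\[
 [e_0'[\theta_2/x]]_{b0}\ \sqsubseteq\ [(\lambda x.e_0')\ \theta_2]_b\
 \sqsubseteq\ [V'\ \theta_2]_a\ \sqsubseteq\ [e_1'\ e_2']_a=\theta .
\]
The outer steps are links of kind (ii). The first two thunks behave alike. If
$[V'\ \theta_2]_a$ converges, then $\theta$ has the same continuation, and its
only additional tokens are those of the paid thunk $[e_1']_{a1}$. Hence
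$e_0[y/x]\cand\theta$, and the hypothesis applies to the second premise.

\emph{(Hole).} Let $e=\square\langle\vec y\rangle$. Then $e'=t\sigma$ with
$\mu(y_i)\sqsubseteq\sigma(x_i)$. Announce the initial entry with substitution
$\sigma$, a new root $\ell$ and address $a$. It gives
$[s\sigma]_\ell\sqsubseteq\theta$. Since $s$ contains no placeholder, $s\sigma$
is an image of $s[\vec y/\vec x]$. Hence $s[\vec y/\vec x]\cand\theta$, and the
hypothesis applies to the premise.
\end{proof}

\subsection{Extraction of Tests}

\begin{theorem}\label{thm:extract}
Under the assumptions of this section, $C[t]$ converges. Moreover, there are
$q\le\#(C,s)$, tests $T_1,\ldots,T_q$ and closing substitutions
$\sigma_1,\ldots,\sigma_q$ such that
\[
 \cost(C[t])-\cost(C[s])\ \le\
 \sum_{i=1}^q\bigl(\cost(T_i[t\sigma_i])-\cost(T_i[s\sigma_i])\bigr),
\]
where all costs are finite.
\end{theorem}
\begin{proof}
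The term $C[t]$ is an image of $C[\square\langle\vec x\rangle]$. Apply
Proposition~\ref{prop:key} to the whole derivation, the empty world and the thunk
$[C[t]]_\rho$. We obtain a world $W=(\cL,\Pi,N)$ in which $[C[t]]_\rho$ is paid,
$\|N\|\le\cost(C[s])$, and $\cL$ has at most $\#(C,s)$ initial entries.

Let $Y=\tok([C[t]]_\rho)$. By Proposition~\ref{prop:adequacy}, $C[t]$ converges
with cost $\|Y\|$. We have $Y\subseteq P_W$, and also $D^s_\cL\subseteq P_W$ by
Lemma~\ref{lem:ledger}(3). These two sets are disjoint, since every token of $Y$
has root $\rho$ and no token of $D^s_\cL$ does. Therefore
\[
 \cost(C[t])+\|D^s_\cL\|\ \le\ \|P_W\|\ \le\ \|N\|+\|D^t_\cL\|\
 \le\ \cost(C[s])+\|D^t_\cL\| .
\]
Lemma~\ref{lem:ledger}(5) completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On Similarity and Improvement in $\LLR$}\label{sec:main}

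\subsection{Soundness and Completeness}

\begin{maintheorem}\label{thm:main}
Let $w$ be a cost model, let $s,t$ be possibly open expressions of its language,
and let $d\ge0$. The following are equivalent.
\begin{enumerate}
\item $s\leb^{d,o}_w t$.
\item $\cost(T[t^w\sigma])\le\cost(T[s^w\sigma])+d$ for all tests $T$ and closing
substitutions $\sigma$ over $\cA_w$.
\item $\cost_w(C[t])\le\cost_w(C[s])+d\cdot\#(C,s)$ for all closing contexts $C$
of the language such that $C[s]$ converges.
\end{enumerate}
In particular, ${\le_w}={\leb^o_w}$.
\end{maintheorem}
\begin{proof}
Lemma~\ref{lem:tests} shows that (1) and (2) are equivalent.

Assume (2). Then~\eqref{eq:qual} holds for $s^w$ and $t^w$, and $\cA_w$ contains
the abstractions of $s^w$ and of $C^w[t^w]$. So Theorem~\ref{thm:extract}
applies. Each of its summands is at most $d$, which gives (3).

Assume (3), and let $T$ and $\sigma$ be given such that $T[s^w\sigma]$ converges.
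Name the arguments in $T$ and $\sigma$, and recursively the arguments from which
they are built, using $x_i$ as the name of $\sigma(x_i)$. This yields an
environment $E$ as in Corollary~\ref{cor:bind}. Let $T'$ be $T$ with the
arguments replaced by their names, and let $C'=\letrec{E}{T'}$. The corollary
gives $\cost(C'[e^w])=\cost(T[e^w\sigma])$ for $e\in\{s,t\}$.

Erasing the ticks of $C'$ gives a machine context $C$, which belongs to either
language. The context $C^w$ differs from $C'$ only by ticks outside the
abstractions of $E$. In a convergent evaluation, those in a copy of $\Omega$ are
never executed, and each of the others is executed exactly once. Hence there is
a constant $\kappa$ with
\[
 \cost_w(C[e])=\cost(T[e^w\sigma])+\kappa\qquad(e\in\{s,t\}).
\]
Since $\#(C,s)=1$, statement (2) follows.
\end{proof}

\begin{remark}
For $w=0$ the theorem specializes to~\eqref{eq:old}. In the token calculus one
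sees that $T[e]$ converges iff $Q_{j_p}[\cdots Q_{j_1}[e]\cdots]$ converges for
every path $0,j_1,\ldots,j_p$ in the tree of $T$. So tests without branching
suffice. Every abstraction is contextually equivalent to a letrec-free one
\cite[Sect.~6]{SSM15}, so letrec-free arguments suffice as well. What remains is
the inductive form of $\leb_{\mathit{LR},Q_{\mathit{CE}}}$ given in
\cite[Sect.~7.2]{SSM15}.
\end{remark}

In applications, the gain is that free variables range only over finite data
without suspended work.

\begin{example}
Let $w$ be any cost model on all expressions, and let $\mathit{map}$ be
\[
 \letrec{m=\lambda f.\lambda l.\caseof{l}{\{\mathtt{Nil}\to\mathtt{Nil};\
 \mathtt{Cons}\ u\ l'\to\mathtt{Cons}\ (f\ u)\ (m\ f\ l')\}}}{m}.
\]
Consider $s=\mathit{map}\ f\ (\mathit{map}\ g\ l)$ and
$t=\mathit{map}\ (\lambda u.f\ (g\ u))\ l$, and substitute arguments for
$f,g,l$. A test that converges for $s$ demands the first $p$ cells of the result
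and $q\le p$ of its elements. Each cell costs $2w_@+w_{\mathtt{case}}$ in $t$ and
twice as much in $s$. Each element costs one more application in $t$ than in $s$,
after which both sides evaluate $f\ (g\ r)$ for the same argument $r$ and
continue identically. The saving is
\[
 w_{\mathtt{letrec}}+p\,(2w_@+w_{\mathtt{case}})-q\,w_@\ \ge\ 0 .
\]
Hence $s\le_w t$. This covers contexts in which $l$ is infinite, shares work
with $f$ and $g$, or is defined from the result itself. The credit is essential
when $w_@>0$, because $t$ is slower in the experiment that first demands an
element.
\end{example}

\subsection{Polymorphic Types}
Consider the explicitly typed calculus with types $\alpha$, $\tau\to\tau'$,
$\forall\alpha.\tau$ and recursive algebraic data types $K\,\vec\tau$.
Instantiation may be impredicative, and letrec and $\tseq$ are available at all
types. The field types of a constructor are determined by $K\,\vec\tau$, so there
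are no existential constructors. A type abstraction $\Lambda\alpha.e$ is a
result. A type application $e\ \tau$ evaluates $e$ to some $\Lambda\alpha.e_0$
and continues with $e_0[\tau/\alpha]$, at no extra cost. A cost model assigns
weights to the same four operators as before.

Let $s,t$ have the same type in the same typing environment. We count type
abstractions as abstractions, add the experiments $[\cdot]\ \tau$ for closed
$\tau$, and let closing substitutions also instantiate type variables. Only
well-typed contexts, substitutions, transitions and tests are admitted.

\begin{theorem}\label{thm:typed}
With these conventions, Main Theorem~\ref{thm:main} holds in the typed calculus.
\end{theorem}
\begin{proof}
Read $\Lambda\alpha.e$ as an abstraction with a dummy parameter, read $e\ \tau$
as an application to a dummy argument, and carry the types along as annotations.
Then the proofs of Sects.~\ref{sec:sim} and~\ref{sec:tokens} apply. Every
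well-typed thunk has a unique closed type, which by the usual substitution lemmas
is also the type of its value. Freezing preserves types, since $\Omega$ exists at
every type.

In Sect.~\ref{sec:extract} we must check that the tests produced by
Lemma~\ref{lem:ledger} are well typed. Let placeholders and initial entries also
record the instances of the type variables of $s,t$. Admit only entries for
which $L_h$ and $R_h$ are well typed with the same type, and only links between
thunks of the same type, and require that $\mu$ preserves types. Then $M_s$ and
$M_t$ are well typed, and so are the tests obtained by freezing them.

Our constructions respect these restrictions. An image has the type of its
original, and each new $\mu(y)$ has the type of the binding of $y$. An initial
entry is admitted because $s$ and $t$ have the same type. In
Lemma~\ref{lem:links}(3) all the values $V_j$ have the same type. The experiment
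$Q$ is either an application or type application that the well-typed program
performs at this type, or a projection for a constructor of this type. So all
$Q[V_j]$ are well typed, with one and the same type. The check used for
Lemma~\ref{lem:ledger}(2) is also for a constructor of the right type. Thus (2)
implies (3).

For the converse, give the arguments $\sigma(\vec x)$ fresh names $\vec z$, and
replace the hole of $T'$ by
$(\Lambda\vec\alpha.\lambda\vec x.[\cdot])\ \sigma(\vec\alpha)\ \vec z$. The
resulting context is well typed, and only the constant $\kappa$ changes.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Limits of the Characterization}\label{sec:limits}

One might hope to keep exactly the tests of~\eqref{eq:old} and merely compare
their costs. This fails for two independent reasons. Let $w$ be a cost model on
all untyped expressions in which one of $w_@$, $w_{\mathtt{case}}$, $w_{\tseq}$
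equals $\delta>0$. Let $D$ be the corresponding one of the contexts
\[
 (\lambda z.[\cdot])\ \True,\qquad\ite{\True}{[\cdot]}{\Omega},\qquad
 \tseq\ \True\ [\cdot],
\]
with $z$ fresh, so that $D$ causes a delay of $\delta$. We say that closed $s,t$
\emph{pass} a test $T$ if $\cost(T[t^w])\le\cost(T[s^w])$. For a Boolean $b$, let
$\is_b(e,e')$ be the $\mathtt{case}$-expression that continues with $e'$ if $e$
evaluates to $b$, and diverges otherwise.

\begin{proposition}
For every $n\ge1$ there are closed $s\not\le_w t$ that pass all tests in which
each $y_i$ is the subject of at most $n$ experiments.
\end{proposition}
\begin{proof}
Take $s=\letrec{u=D^n[\True]}{\lambda x.u}$ and $t=\lambda x.D[\True]$. The same
tests converge for both. A convergent test that applies $y_0$ exactly $m$ times
costs $m\delta$ for $t$. If $m\ge1$, it costs $w_{\mathtt{letrec}}+n\delta$ for
$s$. So the test is passed for $m\le n$, but not for large $m$.
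\end{proof}

\begin{proposition}\label{prop:letrec}
There are closed $s\not\le_w t$ that pass all tests whose arguments are
letrec-free apart from copies of $\Omega$.
\end{proposition}
\begin{proof}
For Booleans $b,b'$ let
\[
 k_{b,b'}=\lambda y.D[\lambda i.\ite{i}{b}{\is_b(y,b')}].
\]
Let $K$ be the expression with free variable $g$ that checks, by four nested uses
of $\is$, that $g\ k_{b,b'}$ evaluates to $b'$ for each pair $(b,b')$, and then
returns $\True$. Let $K'$ be $K$ without the delays $D$. Put $s=\lambda g.K$ and
$t=\lambda g.D^5[K']$.

Suppose that an argument $g$ survives the four checks and makes $m$ calls of the
functions $k_{b,b'}$ in total. Applying $s$ to it then costs $(m-5)\delta$ more
than applying $t$. The argument
\[
 g=\lambda k.\letrec{p=k\ (p\ \True)}{p\ \False}
\]
survives with $m=4$. Hence $s\not\le_w t$. Different applications in a test share
no work and return $\True$. It therefore remains to show that $m\ge5$ for every
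surviving letrec-free $g$.

Each of the four evaluations of $g\ k_{b,b'}$ calls $k_{b,b'}$, since otherwise
its result would not depend on $b'$. Suppose that each makes exactly one call.
Up to this call the four evaluations agree, except for the code of $k_{b,b'}$.
Let $y$ be the location of the argument of the call, and let $\Gamma_y$ be the
part of the heap reachable from $y$ at that moment.

No letrec is evaluated, so the references between locations remain acyclic, and
the expression being evaluated never reaches a location that is itself under
evaluation. Both facts follow by induction on the derivation: a new binding refers
only to existing locations, and the result of an expression reaches only new
locations and locations that the expression reached. Hence $\Gamma_y$ is a closed
heap. The remaining evaluation can affect it only by looking up its locations, or
locations allocated during such lookups. None of these lookups calls $k_{b,b'}$,
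as that would be a second call.

One of these lookups evaluates $y$ to $b$. Otherwise $b'$ would never be reached,
and the result would again not depend on it. Now replace $k_{b,b'}$ by
$\lambda z.\Omega$ in $\Gamma_y$. This does not disturb the lookups, and it gives
the same heap $\Gamma'$ in all four cases. Evaluation preserves contextual
equivalence \cite{SSS08}, so earlier lookups do not change the constructor to
which $y$ evaluates. Thus $\letrec{\Gamma'}{y}$ evaluates both to $\True$ and to
$\False$, a contradiction.
\end{proof}

The additive credit in Main Theorem~\ref{thm:main} cannot be replaced by a
multiplicative one.

\begin{proposition}
For the cost model $\mathrm{rln}$ there are closed $s,t$ such that
$\cost(T[t^w])\le3\cost(T[s^w])$ for all tests $T$, while
$\mathrm{rln}(C[t])/\mathrm{rln}(C[s])$ is unbounded over the contexts in which
both converge.
\end{proposition}
\begin{proof}
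Take $s=\lambda g.\lambda x.g\ x$ and
$t=\lambda g.\lambda x.\tseq\ (g\ x)\ (g\ x)$. An experiment that supplies the
second argument costs some $n\ge1$ for $s$ and $2n+1$ for $t$. All other
experiments cost the same on both sides. The context
$\letrec{f=[\cdot]}{f\ (f\ (\cdots(f\ \lambda x.x)))\ \True}$, with $m$ uses of
$f$, takes $O(m)$ steps with $s$ and at least $2^m$ steps with $t$.
\end{proof}

\begin{remark}
Determinism is needed even for $w=0$. For ordinary applicative similarity this is
shown in \cite{SSM11}. A variant of the Brock--Ackerman anomaly \cite{BA81} shows
that our branching tests do not help. Add erratic choice $\oplus$, observe
may-convergence, and put
\[
 p_b=\lambda i.\ite{i}{\True}{\tseq\ x\ b},\qquad
 q_b=\lambda i.\tseq\ x\ (\ite{i}{\True}{b}).
\]
Let $s=\lambda x.(p_{\True}\oplus q_{\False})$ and
$t=\lambda x.(p_{\False}\oplus q_{\True})$. If $x$ is $\Omega$, then $b$ is
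irrelevant. If $x$ is any other argument, then $p_b$ and $q_b$ behave alike. So no
test separates $s$ and $t$. However, the context
$\letrec{y=[\cdot]\ (y\ \True)}{\is_{\True}(y\ \False,\True)}$ may converge with
$s$ and cannot converge with $t$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{sec:conclusion}
In the deterministic call-by-need calculus with letrec, case, constructors and
seq, any slowdown that a context can exhibit is witnessed by a finite tree of
applicative experiments with closed, evaluated arguments. This yields a sound and
complete coinductive method for improvement, for all nonnegative step weights,
with and without polymorphic types. Our argument depends on the cost being
determined by the set of computations performed, regardless of their order. It
therefore says nothing about space improvement. Existential data types are also
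left open.

\end{document}
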